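\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\aut}{\mathrm{Aut}(F_n)}
\newcommand{\out}{\mathrm{Out}(F_n)}
\newcommand{\outm}{\mathrm{Out}(F_m)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Traces, determinants and maps $\out\to\outm$]
{Traces, determinants and maps between outer automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that if $n\ge5$, $m\ne n$ and $m<\binom n2$, then every
homomorphism $\out\to\outm$ factors through $\det\colon\out\to\Z/2$. This contains the
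non-existence theorem of Bridson and Vogtmann and its extension by Kielak to this range.
The proof applies the Lefschetz formula to one element of finite order, and needs no
classification of group actions on graphs. We also derive Bridson and Vogtmann's criterion
for lifting the action of $\out$ to an abelian cover of a graph from the calculation of
one determinant.
\end{abstract}

\maketitle

\section{Introduction}

A free factor $F_n<F_m$ gives an embedding $\aut\hookrightarrow\mathrm{Aut}(F_m)$, but this
does not descend to outer automorphism groups, and maps $\out\to\outm$ are hard to come by.
Bridson and Vogtmann \cite{BV} proved two main theorems about them. The first produces
embeddings when $m$ is exponentially large in $n$, and the second rules out maps with
infinite image when $m$ is small. Here we reprove both.

The first is Theorem A of \cite{BV}, which extends work of Bogopolski and Puga \cite{BP}.
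We allow $r=0$, with $\Z/0=\Z$; this value is coprime to $n-1$ only when $n=2$.

\begin{thmA}\label{t:lift}
Suppose that $X$ is a connected graph with fundamental group $F_n$, $n\ge2$, and that
$\widehat X$ is a normal cover whose deck group $A$ is abelian. The following are equivalent.
\begin{enumerate}
\item The action of $\out$ on $X$, by homotopy classes of homotopy equivalences, lifts to
an action on $\widehat X$ by classes of fibre-preserving homotopy equivalences.
\item $A\cong(\Z/r)^n$ for some $r$ with $\gcd(r,n-1)=1$.
\end{enumerate}
\end{thmA}

In \cite{BV} the lifts are built generator by generator and checked against Gersten's
presentation. We obtain them all at once from the determinant of the Magnus representation.
The ingredients here are known. The determinant cocycle is due to Morita \cite{Mo} and, for
$\aut$, to Satoh \cite{Sa}. The existence of lifts can also be extracted from Kawazumi's
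cohomological splitting theorem \cite[Theorem 7.1]{Ka} (see also \cite{RW}), and the
automorphism that obstructs lifting is the one used in \cite{BV}. What we add is a direct
deduction of the whole theorem that uses neither presentations nor spectral sequences.

The new ideas are in the proof of the second theorem.

\begin{thmA}\label{t:nomaps}
Let $n\ge5$. If $m<\binom n2$ and $m\neq n$, then the kernel of any homomorphism
$\out\to\outm$ contains the kernel of $\det\colon\out\to\Z/2$.
\end{thmA}

Theorem C of \cite{BV} has this conclusion for $n>8$, with $n<m\le2n$ if $n$ is even and
$n<m\le 2n-2$ if $n$ is odd. Since $2n<\binom n2$ for $n\ge6$, it is a special case of
Theorem \ref{t:nomaps}. Its original proof classifies the graphs of genus at most $2n$ that
admit actions of three finite groups, and appeals to superrigidity and to the work of
Potapchik and Rapinchuk \cite{PR}.

The closest earlier work is that of Kielak \cite{Ki}, who proved Theorem \ref{t:nomaps} for
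$n\ge6$. He first shows that small linear representations of $\out$ factor through
$\GL(n,\Z)$, using theorems of Mennicke and of Landazuri and Seitz together with the minimal
degrees of symmetric groups. He then analyses the roses and cages formed by edge orbits in a
graph on which a finite subgroup acts.

We keep Kielak's division into a linear step and a graph step, and we borrow his
decomposition into eigenspaces and his use of the branching rule. Most of the work in each
step, however, is replaced by a lemma with a one-paragraph proof. Lemma \ref{l:nielsen} says
that a Nielsen automorphism cannot have eigenvalue $-1$ in a small representation. This pins
down the action of the one finite subgroup that we need, without any factorization through
$\GL(n,\Z)$. Lemma \ref{l:lefschetz} bounds the trace of a graph automorphism on homology.
When $n$ is even, a single element violates the bound. When $n$ is odd, the same element
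attains the bound, and comparing it with one conjugate gives a contradiction.

Apart from textbook facts (Nielsen's generators, the Hopf trace formula and the branching
rule), we use only two classical theorems about finite subgroups of $\outm$, which are
stated in Section \ref{s:proofB}. The proofs of Theorems \ref{t:lift} and \ref{t:nomaps} are
independent of each other.

\section{Theorem \ref{t:lift}: Algebraic restatement}

Fix a basis $a_1,\dots,a_n$ of $F_n$. Automorphisms act on the left, and $\iota_x$ denotes
$w\mapsto xwx^{-1}$. We identify $F_n$ with its group of inner automorphisms. Let $N$ be the
fundamental group of $\widehat X$, so that $A=F_n/N$. The following piece of covering space
theory is proved in the appendix.

\begin{proposition}\label{p:translate}
The action of $\out$ lifts to $\widehat X$ if and only if $N$ is characteristic and the
sequence
\begin{equation}\label{e:seq}
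1\to A\to\aut/N\to\out\to1
\end{equation}
splits.
\end{proposition}

Let $M=F_n/[F_n,F_n]\cong\Z^n$. The subgroups of $M$ that are invariant under $\GL(n,\Z)$
are the subgroups $rM$, and $rM$ is the only subgroup with quotient isomorphic to
$(\Z/r)^n$. So each condition in Theorem \ref{t:lift} implies that $A=M/rM$ for some $r\ge0$,
and we assume this from now on. We write $\bar x$ for the image of $x\in F_n$ in $M$ or $A$.

A \emph{crossed homomorphism} on $\aut$ is a map $s$ to a module such that
$s(\alpha\beta)=s(\alpha)+\alpha s(\beta)$.

\begin{lemma}\label{l:crossed}
The sequence \eqref{e:seq} splits if and only if there is a crossed homomorphism
$s\colon\aut\to A$ with $s(\iota_x)=\bar x$ for all $x\in F_n$.
\end{lemma}

\begin{proof}
Given a complement to $A$ in $\aut/N$, write the image of $\alpha$ as $s(\alpha)c$, with
$s(\alpha)\in A$ and $c$ in the complement; this defines $s$. Conversely, given $s$, its zero
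set is a subgroup. Since $s(\iota_x\alpha)=\bar x+s(\alpha)$, this subgroup meets $F_n$ in
$N$ and maps onto $\out$. Its image in $\aut/N$ is therefore a complement to $A$.
\end{proof}

\section{Proof of Theorem \ref{t:lift}: Constructing the lifts}

\begin{lemma}\label{l:kappa}
There is a crossed homomorphism $\kappa\colon\aut\to M$ with $\kappa(\iota_x)=(n-1)\bar x$.
\end{lemma}

\begin{proof}
Write the group ring of $M$ as $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$; its units are the
monomials $\pm t^h$ with $h\in M$. The $1$-chains of the maximal abelian cover of the rose
form a free $R$-module on the edges $e_1,\dots,e_n$ that issue from the origin. Let $D(w)$ be
the chain of the path that starts at the origin and spells $w$. Thus $D(a_i)=e_i$ and
$D(uw)=D(u)+t^{\bar u}D(w)$.

For $\alpha\in\aut$, consider the $\alpha$-semilinear map $e_i\mapsto D(\alpha(a_i))$, and
let $J(\alpha)$ be its matrix. This map sends $D(w)$ to $D(\alpha(w))$ for every $w$, so
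\[
J(\alpha\beta)=J(\alpha)\cdot\alpha\bigl(J(\beta)\bigr).
\]
Hence $\det J(\alpha)$ is a unit $\pm t^{\kappa(\alpha)}$, and $\kappa$ is a crossed
homomorphism.

For $\alpha=\iota_{a_j}$ the map fixes $e_j$ and sends each other $e_i$ to
$t_je_i+(1-t_i)e_j$, so its determinant is $t_j^{n-1}$. Inner automorphisms act trivially on
$M$, so $x\mapsto\kappa(\iota_x)$ is a homomorphism, and the formula follows for all $x$.
\end{proof}

If $n-1$ is invertible in $\Z/r$, then $s=(n-1)^{-1}\kappa \bmod r$ satisfies the condition
of Lemma \ref{l:crossed}. Thus (2) implies (1).

\section{Proof of Theorem \ref{t:lift}: The obstruction}

Following \cite{BV}, let $\theta$ be the automorphism that fixes $a_n$ and sends
\[
a_1\mapsto a_2\mapsto\dots\mapsto a_{n-1}\mapsto a_na_1a_n^{-1}.
\]
Then $\theta^{n-1}=\iota_{a_n}$. The map $\ell\colon A\to\Z/r$ that records the coefficient
of $\bar a_n$ is $\theta$-invariant. So if $s$ is as in Lemma \ref{l:crossed}, then
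$\ell\circ s$ is a homomorphism on $\langle\theta\rangle$, and
\[
1=\ell(s(\theta^{n-1}))=(n-1)\,\ell(s(\theta))\quad\text{in }\Z/r.
\]
Thus (1) implies (2), and Theorem \ref{t:lift} is proved. \qed

\section{Theorem \ref{t:nomaps}: Small representations and the cage group}

In this section $n\ge5$, and all representations are complex. Let $\e_i$ be the automorphism
that inverts $a_i$, and let $\rho_{ij}$ be the Nielsen automorphism $a_i\mapsto a_ia_j$; each
fixes the other basis elements. We use the same names for their images in $\out$. The $\e_i$
and $\rho_{ij}$ generate $\out$, and the kernel of $\det$ is the normal closure of any one
$\rho_{ij}$.

\subsection{The cage group}

The \emph{cage} is the graph with two vertices and $n+1$ edges $e_0,\dots,e_n$, all oriented
from the first vertex to the second. Identify its fundamental group with $F_n$ by setting
$a_i=e_i\bar e_0$. Its symmetries form a subgroup
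\[
G_n=S_{n+1}\times\langle\Delta\rangle<\out,
\]
where $S_{n+1}$ permutes the edges, and $\Delta=\e_1\cdots\e_n$ exchanges the vertices and
reverses each edge. The stabilizer $S_n$ of $e_0$ permutes the $a_i$. The transposition
$(0\,1)$ inverts $a_1$ and sends $a_i\mapsto a_ia_1^{-1}$ for $i>1$, so
\begin{equation}\label{e:product}
\e_1\cdot(0\,1)=\rho_{21}\rho_{31}\cdots\rho_{n1}.
\end{equation}
On the homology
\[
H=H_1(F_n;\C)=\Bigl\{\sum x_ie_i\ :\ \sum x_i=0\Bigr\},
\]
the group $S_{n+1}$ acts by its standard irreducible representation and $\Delta$ acts as
$-1$. Let $G_n^+=G_n\cap\ker(\det)$.

\subsection{Eigenvalues of Nielsen automorphisms}

The automorphisms $\rho_{21},\dots,\rho_{n1}$ commute. For $S\subset\{2,\dots,n\}$, put
$\rho_S=\prod_{i\in S}\rho_{i1}$. \emph{If $S$ is non-empty, then $\rho_S$ is conjugate to
$\rho_{21}$.} Indeed, choose $j\in S$ and replace $a_i$ by $a_ia_j^{-1}$ for each other
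$i\in S$. In the resulting basis, $\rho_S$ sends $a_j$ to $a_ja_1$ and fixes everything else.
(Conjugacies of this kind were exploited for actions on CAT$(0)$ spaces by Gersten \cite{Ge}
and Bridson \cite{Br}.)

\begin{lemma}\label{l:nielsen}
In a representation of $\out$ of dimension $m<2^{n-1}-1$, the element $\rho_{21}$ does not
have eigenvalue $-1$.
\end{lemma}

\begin{proof}
Suppose that it does. The eigenvalues of $\rho_{21}$ generate a finitely generated subgroup
$\Lambda<\C^*$ with an element of order two, so there is a surjective homomorphism
$\eta\colon\Lambda\to\{\pm1\}$. Triangularize $\rho_{21},\dots,\rho_{n1}$ simultaneously.
Applying $\eta$ to the diagonal entries of $\rho_S$ gives $m$ characters of the group
$(\Z/2)^{n-1}$ of subsets $S\subset\{2,\dots,n\}$. Their sum $\psi$ has $\psi(\emptyset)=m$.
By conjugacy, $\psi$ takes a single value $c$ on all non-empty $S$, and $c<m$ because $\eta$
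is non-trivial on some eigenvalue. So each non-trivial character $\chi$ occurs in $\psi$
with multiplicity
\[
2^{1-n}\sum_S\psi(S)\chi(S)=2^{1-n}(m-c)>0.
\]
There are $2^{n-1}-1$ such characters, which contradicts the bound on $m$.
\end{proof}

\begin{corollary}\label{c:conj}
In such a representation, $\e_1$ and the transpositions of $S_{n+1}$ act by conjugate
matrices.
\end{corollary}

\begin{proof}
Let $E$ and $P$ be the matrices of the involutions $\e_1$ and $(0\,1)$. By \eqref{e:product}
and the lemma, $1+EP$ is invertible. Hence so is $E+P=E(1+EP)$, and $E(E+P)=(E+P)P$.
\end{proof}

\subsection{Restriction to the cage group}

For $n\ge6$ the next proposition can also be read off from the results of \cite{Ki}.

\begin{proposition}\label{p:restrict}
If $V$ is a representation of $\out$ with $\dim V<\binom n2$, then as a $G_n^+$-module
$V\cong H^d\oplus\C^k$ for some $d,k\ge0$, with trivial action on $\C^k$.
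\end{proposition}

\begin{proof}
Write $V=\bigoplus V_I$, the sum over $I\subset\{1,\dots,n\}$, where $\e_i$ acts on $V_I$ as
$-1$ if $i\in I$ and as $+1$ otherwise. The group $S_n$ permutes the summands as it permutes
the sets $I$, so the bound on $\dim V$ forces $V_I=0$ for $2\le|I|\le n-2$.

Since $\rho_{ij}$ commutes with $\e_l$ for $l\ne i,j$, it maps $V_I$ into the sum of those
$V_J$ for which $J$ agrees with $I$ outside $\{i,j\}$. As $n\ge5$, it follows that
\[
V'=\bigoplus_{|I|\le1}V_I\qquad\text{and}\qquad V''=\bigoplus_{|I|\ge n-1}V_I
\]
are $\out$-invariant. Tensoring with $\det$ replaces each $I$ by its complement and does not
affect the action of $G_n^+$. So it suffices to treat the case $V=V'$. Then
\[
V=V_\emptyset\oplus U,\qquad U=V_{\{1\}}\oplus\dots\oplus V_{\{n\}}.
\]
These two summands are the eigenspaces of $\Delta$, for $+1$ and $-1$ respectively, so they
are $G_n$-invariant. Let $d$ be the common dimension of the $V_{\{i\}}$.

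The $(-1)$-eigenspace of $\e_1$ has dimension $d$. Since $\binom n2\le2^{n-1}-1$, Corollary
\ref{c:conj} shows that the same is true for each transposition $(i\,j)\in S_n$. But $(i\,j)$
exchanges $V_{\{i\}}$ with $V_{\{j\}}$, and this already accounts for $d$ eigenvalues $-1$.
So $(i\,j)$ acts trivially on $V_\emptyset$ and on $V_{\{l\}}$ for $l\ne i,j$.

It follows that $S_{n+1}$, which is generated by conjugates of $(1\,2)$, acts trivially on
$V_\emptyset$. It also follows that, as an $S_n$-module, $U$ is the sum of $d$ copies of the
permutation module $(n)\oplus(n-1,1)$. By the branching rule \cite[\S9]{Ja}, an irreducible
$S_{n+1}$-module restricts to the sum of the modules obtained by deleting one box from its
Young diagram. Hence the only possible constituents of $U$ are the trivial module $(n+1)$ and
the standard module $(n,1)$. Counting copies of $(n-1,1)$ shows that the standard module
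occurs $d$ times, and this exhausts $\dim U=nd$. Thus $U\cong H^d$ as a $G_n$-module.
\end{proof}

\section{Proof of Theorem \ref{t:nomaps}}\label{s:proofB}

We need two classical results.

\begin{theorem}[\cite{Cu,Kh,Zi}]\label{t:real}
For $m\ge2$, each finite subgroup of $\outm$ is induced by an action of that subgroup by
automorphisms on a finite connected graph with fundamental group $F_m$.
\end{theorem}

\begin{theorem}[\cite{BT}]\label{t:tf}
The kernel of $\outm\to\GL(m,\Z)$ has no non-trivial element of finite order.
\end{theorem}

We subdivide our graphs so that no group element reverses an edge. The fixed set $X^g$ of an
element $g$ is then a subgraph. We regard $H_1(X;\C)$ as the space of cycles in the chain
group $C_1(X;\C)$.

\begin{lemma}\label{l:lefschetz}
Let $g$ act on a finite connected graph $X$, let $V=H_1(X;\C)$, and suppose that
$\tr(g|V)\ne1$. Then
\[
\tr(g|V)\le\dim V^g.
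\]
If equality holds, then every $g$-invariant cycle is supported on edges fixed by $g$.
\end{lemma}

\begin{proof}
The Hopf trace formula gives $1-\tr(g|V)=\chi(X^g)$, so $X^g$ is non-empty. Since
$H_1(X^g;\C)\subset V^g$, we have
\[
\tr(g|V)=1-b_0(X^g)+b_1(X^g)\le b_1(X^g)\le\dim V^g.
\]
Equality forces $V^g=H_1(X^g;\C)$.
\end{proof}

\begin{proposition}\label{p:graph}
Let $n\ge5$. Suppose that $G_n^+$ acts on a finite connected graph $X$ and that
$V=H_1(X;\C)$ is isomorphic to $H^d\oplus\C^k$ with $d\ge1$. Then $d=1$ and $k=0$.
\end{proposition}

\begin{proof}
Suppose instead that $d+k>1$, and consider
\[
\gamma=\Delta\cdot(0\,1\,\cdots\,n).
\]
Both factors have determinant $(-1)^n$, so $\gamma\in G_n^+$. The eigenvalues of $\gamma$ on
$H$ are the numbers $-\zeta$ with $\zeta^{n+1}=1$ and $\zeta\ne1$. Their sum is $1$, so
\[
\tr(\gamma|V)=d+k>1.
\]

{\bf Case 1: $n$ is even.} Here $H^\gamma=0$, so $\dim V^\gamma=k<d+k$. This contradicts
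Lemma \ref{l:lefschetz}.

{\bf Case 2: $n$ is odd.} Here $H^\gamma$ is the line spanned by $v=\sum(-1)^ie_i$, so
$\dim V^\gamma=d+k$. Equality therefore holds in Lemma \ref{l:lefschetz}, for $\gamma$ and
for each of its conjugates.

Let $\tau=\Delta\cdot(0\,1)\in G_n^+$, and put $\gamma'=\tau\gamma\tau^{-1}$ and $v'=\tau v$,
so that $v'$ spans $H^{\gamma'}$. For the standard Hermitian form on $H$ we have
$\langle v,v\rangle=\langle v',v'\rangle=n+1$ and $\langle v,v'\rangle=3-n$. So $v$ and $v'$
are neither orthogonal nor proportional.

Fix a copy of $H$ in $V\subset C_1(X;\C)$, and give $C_1(X;\C)$ the invariant Hermitian form
in which the edges are orthonormal. As $H$ is irreducible, this restricts to a positive
multiple of the standard form. The cycles $v$ and $v'$ are thus not orthogonal in
$C_1(X;\C)$, so some edge $e$ lies in the support of both. By Lemma \ref{l:lefschetz}, $e$ is
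fixed by $\gamma$ and by $\gamma'$. Hence its orthogonal projection to $H$ lies in
$H^\gamma\cap H^{\gamma'}=\C v\cap\C v'=0$. This contradicts $\langle e,v\rangle\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nomaps}]
Let $\phi\colon\out\to\outm$ be a homomorphism, and let $\out$ act through $\phi$ on
$V=H_1(F_m;\C)$. By Proposition \ref{p:restrict}, $V\cong H^d\oplus\C^k$ as a $G_n^+$-module.
If $d\ge1$, we realize $\phi(G_n^+)$ on a graph by Theorem \ref{t:real}, and Proposition
\ref{p:graph} gives $m=n$, contrary to hypothesis.

So $d=0$, and $G_n^+$ acts trivially on $V$. By Theorem \ref{t:tf}, $\phi$ kills $G_n^+$, and
in particular it kills $A_n<S_n$. We finish in the manner of \cite{BV3}. The $\rho_{ij}$ are
all conjugate under $A_n$, so they have a common image $x$. The relation
$\rho_{23}\rho_{12}\rho_{23}^{-1}=\rho_{12}\rho_{13}$ gives $x=x^2$, so $x=1$. Therefore
$\phi$ kills the normal closure of $\rho_{12}$, which is the kernel of $\det$.
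\end{proof}

\section{Appendix: Lifts and splittings}

We prove Proposition \ref{p:translate}. Let $\mathcal E$ consist of the fibre-preserving
homotopy equivalences of $\widehat X$ that cover homotopy equivalences of $X$, taken up to
fibre-preserving homotopy. A lift of the action of $\out$ is, by definition, a homomorphic
section of the natural map $\mathcal E\to\out$. Let $\Gamma$ be the stabilizer of $N$ in
$\aut$. We claim that $\mathcal E\cong\Gamma/N$, compatibly with the maps to $\out$.

A representative of a class in $\mathcal E$ lifts to a self-map $f$ of the universal covering
tree $\widetilde X$, and the equation
\[
f\circ w=\alpha(w)\circ f\qquad(w\in F_n)
\]
defines an element $\alpha\in\Gamma$. The other lifts are the maps $x\circ f$ with $x\in N$,
and these give $\iota_x\alpha$. Moreover $\alpha$ stays constant along the lift of a
fibre-preserving homotopy. So we have a map $\mathcal E\to\Gamma/N$, and it respects
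composition.

Now $F_n$ acts freely on the cells of $\widetilde X$, which is contractible. Working on one
cell in each orbit, we can therefore construct an $\alpha$-equivariant map $f$ for any
$\alpha\in\Gamma$, and an $\alpha$-equivariant homotopy between any two such maps. These maps
and homotopies descend to $\widehat X$ and to $X$, and the map for $\alpha^{-1}$ provides a
homotopy inverse. This proves the claim.

Finally, $\Gamma$ contains the inner automorphisms, so $\mathcal E\to\out$ is onto only if
$\Gamma=\aut$, that is, only if $N$ is characteristic. In that case $\mathcal E\to\out$ is
the surjection in \eqref{e:seq}. \qed

\end{document}
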